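\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}

\newcommand{\ZR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ZN}{\mathbb N}
\newcommand{\ZT}{\mathbb T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sharp modulus of continuity for multiple Fourier series]{The sharp modulus of continuity for almost everywhere convergence of multiple Fourier series in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
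For even $d$ we prove that the rectangular partial sums of every function in $H^\omega(\ZT^d)$ converge almost everywhere if and only if $\omega(\delta)=o(\log^{-d/2}(1/\delta))$. For $d=2$ this closes the gap between the theorems of Bakhbukh--Nikishin (1973) and Oskolkov (1974). The proof replaces exponential estimates of partial sums by a concentration estimate.
\end{abstract}

\section{Introduction}

Put $\ZT=\ZR/\ZZ$ and $e(t)=e^{2\pi it}$. The Fourier coefficients and the rectangular partial sums of a complex function $f\in L^1(\ZT^d)$ are
\[
\hat f(k)=\int_{\ZT^d}f(x)e(-k\cdot x)\,dx,\qquad
S_{\bn}f(x)=\sum_{|k_i|\le n_i}\hat f(k)e(k\cdot x).
\]
Convergence of the Fourier series will mean convergence of $S_\bn f$ as $\min(\bn)=\min_i n_i\to\infty$. For a continuous $f$ let
\[
\omega(f,\delta)=\sup_{|h|\le\delta}\|f(\cdot+h)-f\|_\infty .
\]
A modulus of continuity is a continuous, nondecreasing, subadditive function $\omega\not\equiv0$ with $\omega(0)=0$. The class $H^\omega(\ZT^d)$ consists of the functions with $\omega(f,\delta)=O(\omega(\delta))$.

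In one variable the Fourier series of a continuous function converges almost everywhere by Carleson's theorem \cite{Car}. Fefferman \cite{Fef1} discovered that this fails in two variables, which raises the problem of finding the classes $H^\omega$ in which convergence is restored. Bakhbukh and Nikishin \cite{BN} constructed a function on $\ZT^2$ with $\omega(f,\delta)=O(1/\log(1/\delta))$ whose series diverges on a set of positive measure. Bakhvalov \cite{Bak} obtained everywhere divergence with $\omega(f,\delta)=O(\log^{-d/2}(1/\delta))$ for each even $d$. In the opposite direction there is the following result.

\begin{OldTheorem}[Oskolkov \cite{Osk}]\label{TA}
The Fourier series of $f\in C(\ZT^2)$ converges almost everywhere if
\[
\omega(f,\delta)=o\left(\frac1{\log(1/\delta)\cdot\log\log\log(1/\delta)}\right).
\]
\end{OldTheorem}

Goginava has recently given related criteria for integral moduli in all dimensions \cite{Gog1} and an extension of Theorem \ref{TA} to BMO \cite{Gog2}. To our knowledge it has remained open whether the triple logarithm is needed.

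Statements of this kind are usually drawn from exponential estimates. Karagulyan and Mkoyan \cite{KM}, for example, showed that the square partial sums of a function in $L\log^{d-1}L$ are uniformly exponentially integrable on sets of nearly full measure. They deduced that the $k$th term of any sequence of such sums is $o(\log k)$ almost everywhere. For rectangular sums in two variables see \cite{Kar}. The passage through the Borel--Cantelli lemma costs a logarithm, and this accounts for the form of Theorem \ref{TA}. Cut $f$ into polynomials $f_j$ of degree about $N_j=2^{2^j}$. By Hunt's exponential estimate \cite{Hunt}, the largest rectangular sum of $f_j$ exceeds $t\|f_j\|_\infty\log N_j$ on a set of measure $O(e^{-ct})$. To sum these measures one takes $t$ of order $\log j$, that is, of order $\log\log\log N_j$.

We show that this loss is not real, and solve the problem in every even dimension.

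\begin{theorem}\label{T1}
Let $d$ be even and let $\omega$ be a modulus of continuity. The Fourier series of every $f\in H^\omega(\ZT^d)$ converges almost everywhere if and only if
\begin{equation}\label{crit}
\lim_{\delta\to0}\omega(\delta)\log^{d/2}(1/\delta)=0.
\end{equation}
If \eqref{crit} fails, then some $f\in H^\omega(\ZT^d)$ has an everywhere divergent Fourier series.
\end{theorem}

The new part is the sufficiency of \eqref{crit}. The necessity is a variant of the examples in \cite{Fef1,BN,Bak}, and we include its short proof.

For $\bp\in\ZN^d$ let
\[
S^*_\bp f=\max\{|S_\bn f|:\ 0\le n_i<2^{p_i},\ i=1,\dots,d\}.
\]
The classical bound $\|S^*_\bp f\|_2\le C\sqrt{p_1\cdots p_d}\,\|f\|_2$ goes back to Kaczmarz \cite{Kac}. Theorem \ref{T1} rests on the fact that, for bounded $f$, a \emph{fixed} multiple of this order is exceeded only on a set whose measure tends to zero.

\begin{theorem}\label{T2}
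Let $d\ge2$. There are constants $C,\gamma>0$, depending only on $d$, such that
\begin{equation}\label{conc}
\left|\left\{x\in\ZT^d:\ S_\bp^*f(x)>C\sqrt{p_1\cdots p_d}\,\|f\|_\infty\right\}\right|\le Cp^{-\gamma}
\end{equation}
for all $f\in L^\infty(\ZT^d)$, $p\ge1$ and $\bp\in\ZN^d$ with $p\le p_i\le p^2$, $i=1,\dots,d$.
\end{theorem}

It also gives the exact rate of approximation.

\begin{cor}\label{C1}
Let $d\ge2$, $\alpha>(d-1)/2$ and $f\in C(\ZT^d)$. Then for almost every $x$
\begin{equation}\label{rate}
\limsup_{\min(\bn)\to\infty}\frac{|S_\bn f(x)-f(x)|}{\log^{d/2-\alpha}\min(\bn)}
\le C_{\alpha,d}\limsup_{\delta\to0}\omega(f,\delta)\log^\alpha(1/\delta).
\end{equation}
For even $d$ there is a function for which the right side is finite and the left side is positive at every point.
\end{cor}

For odd $d\ge3$ condition \eqref{crit} is still sufficient, but we do not find the exact condition. We also do not treat the endpoint problem for $L\log^{d-1}L$ discussed in \cite{KM}.

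To prove Theorem \ref{T2} we divide the scales of the Dirichlet kernel into $m^d$ cells. At a typical point, the cells that contribute are confined by monotone paths in the coordinate planes. These paths depend on the point, but a law of large numbers holds along all of them at once. Several ingredients are borrowed. The $L^2$ bound is the Kolmogorov--Seliverstov--Plessner argument (see \cite{Zyg}), and the $L^q$ bound uses the identity behind Cotlar's treatment of the Hilbert transform \cite{Cot}. Sorting points by the density of the chosen frequency comes from Fefferman \cite{Fef2}. The union bound over paths is modelled on the one for greedy lattice animals \cite{CGGK}. Carleson's theorem is not used.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$.

\section{Notations and lemmas}

Fix an even smooth function $\varphi$ with $\one_{[-1/4,1/4]}\le\varphi\le\one_{[-1/2,1/2]}$. For integers $0\le a<b$ put
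\[
\Psi_{a,b}(t)=\frac{\varphi(2^at)-\varphi(2^bt)}{t},\qquad
w_{a,b}(t)=\frac{\one_{\{|t|\le2^{-a}\}}}{2^{-b}+|t|}.
\]
The kernel $\Psi_{a,b}$ vanishes for $|t|>2^{-a-1}$, and
\begin{equation}\label{ker}
|\Psi^{(n)}_{a,b}(t)|\lesssim(2^{-b}+|t|)^{-1-n}\quad(n=0,1,2),\qquad \|w_{a,b}\|_1\lesssim b-a.
\end{equation}
It is a smoothly truncated Hilbert kernel, so convolution with it is bounded on $L^r(\ZR)$, $1<r<\infty$, uniformly in $a$ and $b$.

For integer vectors with $0\le a_i<b_i$ and for $\xi\in\ZR^d$ define
\begin{gather*}
T^\xi_{\ba,\bb}f(x)=\int_{\ZR^d}f(x-t)e(\xi\cdot t)\prod_{i=1}^d\Psi_{a_i,b_i}(t_i)\,dt,\\
M_{\ba,\bb}f=\sup_{\xi}|T^\xi_{\ba,\bb}f|,\qquad P_{\ba,\bb}=\prod_{i=1}^d(b_i-a_i)^{1/2}.
\end{gather*}
By continuity in $\xi$, the supremum is an increasing limit of maxima over finite sets. A \emph{rectangle of level} $\ba$ is a product of dyadic intervals of lengths $2^{-a_i}$. On such a rectangle $R$, the function $T^\xi_{\ba,\bb}f$ depends only on the values of $f$ on the concentric rectangle $3R$. Functions on $\ZT^d$ are regarded as periodic functions on $\ZR^d$.

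\begin{lemma}\label{L1}
Let $\Psi=\Psi_{a,b}$, $w=w_{a,b}$ and $k_\theta(s)=\Psi(s)\Psi(s+\theta)$. Then
\begin{align}
&\|k_\theta*g\|_r\le C_r\,w(\theta)\|g\|_r,\qquad 1<r<\infty,\label{k1}\\
&|\hat k_\theta(\eta)|\lesssim w(\theta)(1+2^{-b}|\eta|)^{-2}.\label{k2}
\end{align}
\end{lemma}

\begin{proof}
If $|\theta|>2^{-a}$, then $k_\theta=0$. If $|\theta|\le2^{-b}$, then $\|k_\theta\|_1\le\|\Psi\|_2^2\lesssim2^b$, which gives \eqref{k1}. In the remaining range put $\chi(s)=s\Psi(s)$ and use
\[
\theta\,k_\theta(s)=\Psi(s)\chi(s+\theta)-\Psi(s+\theta)\chi(s).
\]
The first term on the right equals
\[
\varphi(2^a\theta)\Psi(s)+\Psi(s)\big(\varphi(2^a(s+\theta))-\varphi(2^a\theta)\big)-\Psi(s)\varphi(2^b(s+\theta)).
\]
The last two summands have bounded $L^1$ norms, so this term is a bounded convolution kernel on $L^r$. The second term is a translate of the first one with $-\theta$ in place of $\theta$. This proves \eqref{k1}, and its case $r=2$ gives $|\hat k_\theta|\lesssim w(\theta)$.

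Let $u=2^{-b}+|s|$ and $v=2^{-b}+|s+\theta|$. By \eqref{ker},
$|k_\theta''(s)|\lesssim\max(u,v)^{-1}\min(u,v)^{-3}$. Since $\max(u,v)\ge(2^{-b}+|\theta|)/2$, we get $\|k''_\theta\|_1\lesssim2^{2b}w(\theta)$, and \eqref{k2} follows.
\end{proof}

\begin{lemma}\label{L2}
Write $T^\xi$, $M$, $P$ for $T^\xi_{\ba,\bb}$, $M_{\ba,\bb}$, $P_{\ba,\bb}$, and take all norms over $\ZR^d$.
\begin{enumerate}
\item[(i)] Let $N:A\to\ZR^d$ be measurable on a set $A\subset\ZR^d$. Suppose that for every $\nu\in\ZZ^d$ the set
\[
A_\nu=\{x\in A:\ \lfloor2^{-b_i}N_i(x)\rfloor=\nu_i,\ i=1,\dots,d\}
\]
has density at most $\eps$ in each rectangle of level $\bb$. Then
\[
\int_A|T^{N(x)}f(x)|^2dx\lesssim\eps P^2\|f\|_2^2 .
\]
\item[(ii)] For $2\le q<\infty$ we have $\|Mf\|_q\le C_{q,d}P\|f\|_q$.
\item[(iii)] If $d\ge2$ and $J$ is an interval of length $2^{a_i}$, then
\[
\Big\|\sup_{\xi:\,\xi_i\in J}|T^\xi f|\Big\|_2\lesssim(b_i-a_i)^{-1/2}P\|f\|_2 .
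\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K(t)=\prod_i\Psi_{a_i,b_i}(t_i)$, $K_\theta(s)=K(s)K(s+\theta)$ and $W(\theta)=\prod_iw_{a_i,b_i}(\theta_i)$. Then $\|W\|_1\lesssim P^2$.

(i) Put $Tf(x)=T^{N(x)}f(x)$ for $x\in A$. By \eqref{k2}, the modulus of the kernel of $TT^*$ at $(x,x')$ is
\[
|\hat K_{x-x'}(N(x')-N(x))|\lesssim W(x-x')\prod_i\big(1+2^{-b_i}|N_i(x)-N_i(x')|\big)^{-2}.
\]
For every $\nu$, summing over the rectangles $R$ of level $\bb$, we have
\[
\int_{A_\nu}W(x-x')\,dx'\le\eps\sum_R|R|\sup_{x'\in R}W(x-x')\lesssim\eps P^2 .
\]
The decaying factor allows us to sum over $\nu$, and Schur's test gives $\|TT^*\|\lesssim\eps P^2$.

(ii) For $q=2$ apply (i) with $A=\ZR^d$ and $\eps=1$. For $q>2$ put $F_\theta(y)=f(y-\theta)\overline{f(y)}$. Then
\[
|T^\xi f(x)|^2=\int e(\xi\cdot\theta)\,(K_\theta*F_\theta)(x)\,d\theta\le\int|(K_\theta*F_\theta)(x)|\,d\theta,
\]
and the right side does not depend on $\xi$. Minkowski's inequality and \eqref{k1}, used in each variable with $r=q/2$, give
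\[
\|Mf\|_q^2\le C_{q,d}\int W(\theta)\|F_\theta\|_{q/2}\,d\theta\le C_{q,d}\|W\|_1\|f\|_q^2 .
\]

(iii) Fix $\xi^0\in J$. For $\xi_i\in J$, the kernel $e(\xi_it)\Psi_{a_i,b_i}(t)$ differs from $e(\xi^0t)\Psi_{a_i,b_i}(t)$ by $O(2^{a_i}\one_{\{|t|\le2^{-a_i}\}})$. Let $M'$ be the maximal operator in the other $d-1$ variables. Let $g$ be the convolution of $f$ with $e(\xi^0t)\Psi_{a_i,b_i}(t)$ in the $i$th variable, so that $\|g\|_2\lesssim\|f\|_2$. The supremum in (iii) is at most $M'g$ plus a constant times an average of $M'f$ in the $i$th variable. Now apply (ii) to $M'$.
\end{proof}

\begin{lemma}\label{L3}
For $f\in L^2(\ZT^d)$ we have $S^*_\bp f\le M_{\mathbf 0,\bp}f+\mathcal E$, where
\[
\|\mathcal E\|_{L^2(\ZT^d)}\lesssim\min(\bp)^{-1/2}P_{\mathbf 0,\bp}\|f\|_{L^2(\ZT^d)} .
\]
In particular $\|S_\bp^*f\|_{L^2(\ZT^d)}\lesssim P_{\mathbf 0,\bp}\|f\|_{L^2(\ZT^d)}$.
\end{lemma}

\begin{proof}
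For $n<2^p$ and $|t|\le1/2$ the Dirichlet kernel satisfies
\[
\frac{\sin(2n+1)\pi t}{\sin\pi t}=\frac{\sin(2n+1)\pi t}{\pi}\,\Psi_{0,p}(t)+O\big(1+2^p\one_{\{|t|\le2^{-p}\}}\big).
\]
Multiply these formulas over the $d$ variables. The product of the main terms contributes at most $M_{\mathbf 0,\bp}f$. In every other product at least one factor is dominated by a fixed kernel of bounded $L^1$ norm. We estimate it by applying Lemma \ref{L2}(ii) in the variables that carry a main term.
\end{proof}

In the next two lemmas $I=[0,1)^d$ is a probability space. Let $\cF_\ba$ be the $\sigma$-algebra generated by the rectangles of level $\ba$. Let $\cG_j^k$ be generated by the coordinates other than $x_j$, together with the dyadic intervals of length $2^{-k}$ in $x_j$. For a measurable map $\nu$ on $I$ with finitely many values and a $\sigma$-algebra $\cG$, put
\[
\rho(\nu\,|\,\cG)=\sum_v\one_{\{\nu=v\}}\,\mathbb P(\nu=v\,|\,\cG).
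\]
This is the conditional probability of the value that $\nu$ actually takes. It is positive almost everywhere.

\begin{lemma}\label{L4}
Let $\eps>0$.
\begin{enumerate}
\item[(i)] If $\cG\subset\cG'$, then $\rho(\nu\,|\,\cG')\ge\eps\rho(\nu\,|\,\cG)$ outside a set of measure at most $\eps$.
\item[(ii)] Outside a set of measure at most $(d-1)\eps$,
\[
\rho(\nu\,|\,\cF_\ba)\ge\eps^{d-1}\prod_{j=1}^d\rho(\nu\,|\,\cG_j^{a_j}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Conditioning on $\cG'$, we get
\[
\int_I\frac{\rho(\nu\,|\,\cG)}{\rho(\nu\,|\,\cG')}\le\sum_v\int_I\mathbb P(\nu=v\,|\,\cG)=1,
\]
and (i) follows from Chebyshev's inequality.

For (ii), consider first a product of two probability spaces with coordinates $u,u'$, and let $\rho(\nu)$ be the unconditional probability of the value taken. If $S=\{\nu=v\}$ has sections $S_u$ and $S^{u'}$, then $\int_S|S_u||S^{u'}|\le|S|^2$. Dividing by $|S|$ and summing over $v$ gives
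\[
\int\frac{\rho(\nu\,|\,u)\,\rho(\nu\,|\,u')}{\rho(\nu)}\le1 .
\]
Now let $\rho_j=\rho(\nu\,|\,\cF_\ba,x_{j+1},\dots,x_d)$. In each rectangle of level $\ba$, freeze $x_{j+1},\dots,x_d$ and take $u=(x_1,\dots,x_{j-1})$, $u'=x_j$. We obtain
\[
\rho_j\ge\eps\rho_{j-1}\,\rho(\nu\,|\,\cG_j^{a_j}),\qquad j=2,\dots,d,
\]
each outside a set of measure at most $\eps$. Since $\rho_1=\rho(\nu\,|\,\cG_1^{a_1})$ and $\rho_d=\rho(\nu\,|\,\cF_\ba)$, this proves (ii).
\end{proof}

\begin{lemma}\label{L5}
For $s=1,\dots,h$ let $U_s\in\cF_{\bb^s}$ have density at most $\delta$ in every rectangle of level $\ba^s$. Suppose that, for each $i$, the intervals $(a_i^s,b_i^s]$, $s=1,\dots,h$, are nonempty and pairwise disjoint. Then
\[
|U_1\cap\dots\cap U_h|\le\delta^{h/d}.
\]
\end{lemma}

\begin{proof}
Let $\phi_{s,i}(x)$ be the average of $\one_{U_s}$ in the variables $x_1,\dots,x_i$ over the rectangle of level $\ba^s$ containing $x$. Thus $\phi_{s,0}=\one_{U_s}$ and $\phi_{s,d}\le\delta$. Put
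\[
Z_i=\prod_{s=1}^h\frac{\phi_{s,i-1}}{\phi_{s,i}},\qquad\text{with }0/0=0 .
\]
As a function of $x_i$, the $s$th factor is constant on dyadic intervals of length $2^{-b_i^s}$. Its mean over each dyadic interval of length $2^{-a_i^s}$ is at most $1$. Integrating in $x_i$, starting from the finest scale, we get $\int_IZ_i\le1$. On $\bigcap_sU_s$ all the $\phi_{s,i}$ are positive, so $1\le\delta^hZ_1\cdots Z_d$ there. Take the $d$th root and apply H\"older's inequality.
\end{proof}

We now turn to the combinatorial part. Fix $m\in\ZN$. A \emph{cell} is a point $c\in\{1,\dots,m\}^d$. A \emph{box} is a set $Q$ of cells that is a product of $d$ intervals of integers, called its sides; $\#Q$ is the number of its cells. A sequence of boxes is a \emph{string} if, for each $i$, their $i$th sides are arranged in increasing or in decreasing order, with at least one integer lying strictly between any two of them. A subsequence of a string is a string.

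A \emph{staircase} is the set of points of a lattice path from $(1,m)$ to $(m,1)$ with steps $(1,0)$ and $(0,-1)$. A subset of $\{1,\dots,m\}^2$ lies in a staircase if and only if it contains no two points $(u,v)$, $(u',v')$ with $u<u'$ and $v<v'$. The transpose of a staircase is a staircase, and a staircase has at most one point on the diagonal.

\begin{lemma}\label{L6}
Let $z_c$ be complex numbers indexed by the cells, and put
\[
Y_Q=(\#Q)^{-1/2}\Big|\sum_{c\in Q}z_c\Big|.
\]
Suppose that, for every $h$, each string of $h$ boxes contains a box with $Y_Q\le(m/h)^{1/4}$. Let $\Gamma_{ij}$, $1\le i,j\le d$, be staircases. Let $\mathcal A$ be a set of cells such that, for each $c\in\mathcal A$ and each $i$, there is $j$ with $(c_i,c_j)\in\Gamma_{ij}$. Then
\[
\Big|\sum_cz_c\Big|\lesssim m^{d/2}+\sum_{c\notin\mathcal A}|z_c|.
\]
\end{lemma}

\begin{proof}
By hypothesis, the $h$th largest of the numbers $Y_Q$ in a string is at most $(m/h)^{1/4}$. Hence $Y_Q\le m^{1/4}$ for every box, and
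\begin{equation}\label{str}
\sum_{Q\text{ in a string}}Y_Q\lesssim\mu\,(m/\mu)^{1/4}
\end{equation}
for every string of at most $\mu$ boxes.

We split each staircase into \emph{segments} of two kinds. The points of one row that are entered by a step $(1,0)$ form a horizontal segment. The points of one column that are not entered by such a step form a vertical segment. Segments of the same kind have pairwise disjoint, monotonically arranged projections on both axes, and together they contain at most $m$ points.

Call a map $\sigma$ of $\{1,\dots,d\}$ into itself a \emph{matching} if it is an involution without fixed points. For any map $\sigma$, let $\cB_\sigma$ be the set of cells satisfying the constraints
\[
(c_i,c_{\sigma(i)})\in\Gamma_{i\sigma(i)} .
\]
If $\sigma$ is a matching, we impose them only for $i<\sigma(i)$; otherwise we impose them for all $i$. The union of the sets $\cB_\sigma$ contains $\mathcal A$. By inclusion and exclusion, it is enough to prove
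\begin{equation}\label{goal}
\Big|\sum_{c\in\cB}z_c\Big|\lesssim m^{d/2}
\end{equation}
whenever $\cB$ is the intersection of a nonempty family of these sets.

\textbf{Case 1: the family consists of one matching.} Then $d=2n$ and $\cB$ is a product of $n$ staircases. Group the segments of each staircase by their kind and by the power of two $r$ such that their length lies in $[r,2r)$. A group has at most $m/r$ members.

Choose one group from each staircase, with parameters $r_1,\dots,r_n$. Put $r=\max_sr_s$ and $\mu=\lfloor m/r\rfloor$. Number the members of each group in their natural order. Then the products $Q$ of one member from each group are indexed by a rectangular subset of $\ZZ^n$. This subset is covered by $\lesssim\prod_s m/(r_s\mu)$ cubes of side $\mu$. Each cube is a union of at most $n\mu^{n-1}$ diagonals parallel to $(1,\dots,1)$. Taking alternate terms splits the boxes on a diagonal into two strings of at most $\mu$ boxes. So \eqref{str} gives
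\[
\sum_Q(\#Q)^{1/2}Y_Q\lesssim\prod_sr_s^{1/2}\cdot\prod_s\frac m{r_s}\cdot r^{1/4}\le m^{n}\prod_sr_s^{-1/4}.
\]
Summing over the choices of groups, we get \eqref{goal}.

\textbf{Case 2: any other family.} Now $\cB$ is defined by at most $d^2$ constraints. Among them there is either one on a pair $(c_i,c_i)$, or two on pairs $\{c_i,c_j\}$ and $\{c_j,c_k\}$ with $i,j,k$ distinct. Define the cost of a set of cells as the minimum of $\sum(\#Q)^{1/2}$ over its partitions into boxes. Since $Y_Q\le m^{1/4}$, it suffices to show that the cost of $\cB$ is $\lesssim m^{(d-1)/2}$.

First observe that the part of a box $Q_0$ cut out by $l$ constraints has cost at most $2^l(\#Q_0)^{1/2}$. Indeed, a constraint on $(c_i,c_i)$ leaves a smaller box or the empty set. Any other constraint leaves one box $Q$ for each segment that meets the projection of $Q_0$. For the segments of one kind, $\sum(\#Q)^{1/2}\le(\#Q_0)^{1/2}$ by the Cauchy--Schwarz inequality. The observation follows by induction on $l$.

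If there is a constraint on $(c_i,c_i)$, then $\cB$ lies in a box of $m^{d-1}$ cells, and we are done. Otherwise we have constraints $(c_i,c_j)\in\Gamma$ and $(c_j,c_k)\in\Gamma'$. If $(c_i,c_j)$ lies in a segment $J\times J'$ of $\Gamma$, then $c_k$ lies in the interval
\[
J''=\{w:\ (v,w)\in\Gamma'\text{ for some }v\in J'\}.
\]
For the segments of one kind, $\sum\#J\,\#J'\le m$ and $\sum\#J''\le\#\Gamma'\le2m$. Thus $\cB$ is covered by disjoint boxes $Q_0$ with
\[
\sum(\#Q_0)^{1/2}=m^{(d-3)/2}\sum(\#J\,\#J'\,\#J'')^{1/2}\lesssim m^{(d-1)/2}.
\]
Applying the observation in each of these boxes completes the proof.
\end{proof}

The last lemma is Fefferman's example \cite{Fef1} with a smooth cutoff.

\begin{lemma}\label{L7}
Let $d$ be even and let $\lambda$ be large. There is $g_\lambda\in C^\infty(\ZT^d)$ with $|g_\lambda|\le1$ and $|\nabla g_\lambda|\lesssim\lambda$ that has the following property. For each $x\in[2/5,3/5]^d$ there is $\bn$ with $\lambda/3\le n_i\le\lambda$ and
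\[
\log^{d/2}\lambda\lesssim|S_\bn g_\lambda(x)|.
\]
\end{lemma}

\begin{proof}
By taking tensor products we may assume $d=2$. Let $\eta$ be smooth with $\one_{[1/3,2/3]}\le\eta\le\one_{[1/4,3/4]}$, and put $g_\lambda(x,y)=\eta(x)\eta(y)e(\lambda xy)$ on $[0,1]^2$. For $x,y\in[2/5,3/5]$ take $\bn=(\lfloor\lambda y\rfloor,\lfloor\lambda x\rfloor)$, $A=n_1+1/2$ and $B=n_2+1/2$. Let
\[
\phi(t)=\eta(x+t)\frac{\pi t}{\sin\pi t},\qquad\psi(s)=\eta(y+s)\frac{\pi s}{\sin\pi s}.
\]
These functions are uniformly smooth and equal $1$ at the origin. We have
\[
S_\bn g_\lambda(x,y)=\iint\phi(t)\psi(s)\,e\big(\lambda(x+t)(y+s)\big)\frac{\sin2\pi At}{\pi t}\,\frac{\sin2\pi Bs}{\pi s}\,ds\,dt .
\]
With $u=\lambda(x+t)$ we have $u-B=\lambda t+O(1)$ and $u+B\ge\lambda/4$ on the support of $\phi$. Therefore
\[
\int\psi(s)e(us)\frac{\sin2\pi Bs}{\pi s}\,ds=\int_{u-B}^{u+B}\hat\psi(-\zeta)\,d\zeta=\one_{\{t<0\}}+O\big((1+\lambda|t|)^{-1}\big),
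\]
and so
\[
|S_\bn g_\lambda(x,y)|=\Big|\int_{t<0}\phi(t)e(\lambda yt)\frac{\sin2\pi At}{\pi t}\,dt\Big|+O(1).
\]
Since $|\lambda y-A|\le1/2$ and $\lambda y+A$ is of order $\lambda$, the imaginary part of the last integral is
\[
\int_{t<0}\phi(t)\frac{\cos2\pi(\lambda y-A)t-\cos2\pi(\lambda y+A)t}{2\pi t}\,dt=-\frac{\log\lambda}{2\pi}+O(1).\qedhere
\]
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $\|f\|_\infty=1$ and that $p$ is large. Put
\[
\gamma=\frac1{(d+2)(4d+1)+1},\quad m=\lfloor p^\gamma\rfloor,\quad\eps=m^{-d-2},\quad\ell_i=\lceil p_i/m\rceil .
\]
Then
\begin{equation}\label{par}
\ell_i\ge\eps^{-4d-1},\qquad\ell_i\ge\sqrt p,\qquad p_i\le m\ell_i\le2p_i\le2p^2 .
\end{equation}
We replace $p_i$ by $m\ell_i$, which can only increase $S^*_\bp f$. Write
\[
P_0=(\ell_1\cdots\ell_d)^{1/2},\qquad P=P_{\mathbf 0,\bp}=m^{d/2}P_0 .
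\]
In Lemma \ref{L3} we have $|\{\mathcal E>P\}|\lesssim1/p$. It is therefore enough to prove that, for every measurable $N:I\to\ZR^d$ with finitely many values,
\begin{equation}\label{lin}
|T^{N(x)}_{\mathbf 0,\bp}f(x)|\lesssim P
\end{equation}
outside a subset of $I$ of measure $\lesssim1/m$.

To a box $Q$ with sides $\{u_i+1,\dots,v_i\}$ we attach the levels $\ba=(u_i\ell_i)_i$ and $\bb=(v_i\ell_i)_i$. We write $T_Q^\xi$ and $M_Q$ for the corresponding operators, and regard a cell as a box. The kernels $\Psi$ telescope, so
\[
T^\xi_Q=\sum_{c\in Q}T_c^\xi,\qquad P_{\ba,\bb}=(\#Q)^{1/2}P_0 .
\]

\textbf{Step 1: a bound along all strings.} Put $X_Q=M_Qf/P_{\ba,\bb}$ and $q=4d(2d+1)$. Applying Lemma \ref{L2}(ii) to $f\one_{3R}$, we get
\begin{equation}\label{loc}
\int_RX_Q^q\le C_1|R|
\end{equation}
for every rectangle $R$ of level $\ba$, where $C_1$ depends only on $d$.

Let $\bb^+=(b_i+\ell_i)_i$, and let $K$ be the kernel $\prod_i\Psi_{a_i,b_i}(t_i)$. We have
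\[
|T_Q^\xi f(x)|=\Big|\int f(y)e(-\xi\cdot y)K(x-y)\,dy\Big|.
\]
If $x$ and $x'$ lie in one rectangle of level $\bb^+$, then \eqref{ker} and \eqref{par} give
\[
\|K(x-\cdot)-K(x'-\cdot)\|_1\lesssim2^{-\sqrt p}\,p^{2d}.
\]
So for large $p$ the oscillation of $X_Q$ on such a rectangle is at most $1$. Hence $\{X_Q>\lambda+1\}$ is contained in a set $U_Q\in\cF_{\bb^+}$ on which $X_Q>\lambda$. By \eqref{loc}, $U_Q$ has density at most $C_1\lambda^{-q}$ in every rectangle of level $\ba$.

For the boxes $Q_1,\dots,Q_h$ of a string and for each $i$, the intervals $(a_i,b_i^+]$ are pairwise disjoint. Lemma \ref{L5} yields
\[
\Big|\Big\{\min_sX_{Q_s}>\lambda+1\Big\}\Big|\le(C_1\lambda^{-q})^{h/d}.
\]
In each coordinate a string is determined by its direction and by the sets of left and right endpoints of its sides. So the number of strings of $h$ boxes is at most
\[
\Big(2\binom mh^2\Big)^d\le(6m/h)^{2dh}.
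\]
Take $\lambda=\Lambda(m/h)^{1/4}$, where $\Lambda$ is a large constant depending on $d$. The union of the above sets over all strings of $h$ boxes then has measure at most
\[
(6m/h)^{2dh}\,(C_1\Lambda^{-q})^{h/d}\,(h/m)^{(2d+1)h}\le2^{-h}\,h/m .
\]
Sum over $h\le m$. Outside a set of measure at most $2/m$, for every $h$, each string of $h$ boxes contains a box with
\begin{equation}\label{step1}
X_Q(x)\le(\Lambda+1)(m/h)^{1/4}.
\end{equation}

\textbf{Step 2: inactive cells.} For $0\le u\le m$ put $\nu_i^u=\lfloor2^{-u\ell_i}N_i\rfloor$. A cell $c$ has the levels $\ba=((c_i-1)\ell_i)_i$ and $\bb=(c_i\ell_i)_i$. Call it \emph{active} at $x$ if, at this point,
\begin{align}
&\rho\big((\nu_1^{c_1},\dots,\nu_d^{c_d})\,\big|\,\cF_\bb\big)>\eps,\label{act1}\\
&\rho(\nu_i^{c_i-1}\,|\,\cF_\ba)<\eps^{4d},\qquad i=1,\dots,d.\label{act2}
\end{align}
The set where \eqref{act1} fails satisfies the hypothesis of Lemma \ref{L2}(i). So the integral of $|T_c^{N(x)}f(x)|^2$ over it is $\lesssim\eps P_0^2$.

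Next let $A$ be the set where \eqref{act2} fails for a given $i$, and let $R$ be a rectangle of level $\ba$. On $A\cap R$ the function $\nu_i^{c_i-1}$ takes at most $\eps^{-4d}$ values. Each value confines $N_i$ to an interval of length $2^{a_i}$. Lemma \ref{L2}(iii), applied to $f\one_{3R}$, and \eqref{par} give
\[
\int_{A\cap R}|T_c^{N(x)}f(x)|^2dx\lesssim\eps^{-4d}\ell_i^{-1}P_0^2|R|\le\eps P_0^2|R|.
\]
Consequently the function
\[
G(x)=\sum_{c\text{ not active at }x}|T_c^{N(x)}f(x)|
\]
satisfies $\|G\|_{L^2(I)}\lesssim m^d\eps^{1/2}P_0=P/m$. Thus $G\le P$ outside a set of measure $\lesssim m^{-2}$.

\textbf{Step 3: the position of the active cells.} For $0\le u,v\le m$ put
\[
\rho_{ij}(u,v)=\rho\big(\nu_i^u\,\big|\,\cG_j^{v\ell_j}\big).
\]
This is nondecreasing in $u$, because $\nu_i^{u+1}$ is a function of $\nu_i^u$. We apply Lemma \ref{L4} $O(m^{d+1})$ times. Outside a set of measure $\lesssim m^{d+1}\eps=1/m$, the following inequalities hold for all indices and all cells $c$, with levels $\ba,\bb$:
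\begin{align}
&\rho_{ij}(u,v')\ge\eps\rho_{ij}(u,v)\qquad(v'\ge v),\label{d1}\\
&\rho_{ij}(c_i,c_j)\ge\eps\rho(\nu_i^{c_i}\,|\,\cF_\bb),\label{d2}\\
&\rho(\nu_i^{c_i-1}\,|\,\cF_\ba)\ge\eps^{d-1}\prod_j\rho_{ij}(c_i-1,c_j-1).\label{d3}
\end{align}
Fix a point $x$ where they hold, and consider the sets
\[
\big\{(u,v)\in\{1,\dots,m\}^2:\ \rho_{ij}(u,v)>\eps^2,\ \rho_{ij}(u-1,v-1)<\eps^3\big\}.
\]
If $(u,v)$ belongs to such a set and $u'>u$, $v'>v$, then \eqref{d1} gives
\[
\rho_{ij}(u'-1,v'-1)\ge\rho_{ij}(u,v'-1)\ge\eps\rho_{ij}(u,v)>\eps^3 .
\]
So $(u',v')$ does not belong to it. Hence this set lies in a staircase $\Gamma_{ij}$.

Let $c$ be active at $x$, and fix $i$. By \eqref{act1} and \eqref{d2}, $\rho_{ij}(c_i,c_j)>\eps^2$ for every $j$. By \eqref{act2} and \eqref{d3}, $\rho_{ij}(c_i-1,c_j-1)<\eps^3$ for some $j$. For this $j$ we have $(c_i,c_j)\in\Gamma_{ij}$.

Finally, let $x$ lie outside the exceptional sets of all three steps. Apply Lemma \ref{L6} to the numbers
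\[
z_c=\frac{T_c^{N(x)}f(x)}{(\Lambda+1)P_0},
\]
with $\mathcal A$ the set of cells active at $x$. We have $Y_Q\le X_Q(x)/(\Lambda+1)$, so the hypothesis on strings holds by \eqref{step1}. The hypothesis on $\mathcal A$ holds by Step 3. We obtain
\[
|T^{N(x)}_{\mathbf 0,\bp}f(x)|\lesssim m^{d/2}P_0+G(x)\le2P,
\]
which is \eqref{lin}.
\end{proof}

\begin{proof}[Proof of the inequality in Corollary \ref{C1}]
In this proof constants may also depend on $\alpha$. Let $\Omega$ be any number greater than the upper limit on the right of \eqref{rate}. Let $V_jf$ be the product de la Vall\'ee Poussin mean of $f$ of order $2^{2^j}$. Its degree in each variable is less than $2^{2^j+1}$, and Jackson's theorem gives $\|f-V_jf\|_\infty\lesssim\omega(f,2^{-2^j})$. So $f_j=V_jf-V_{j-1}f$ satisfies
\[
\|f_j\|_\infty\lesssim\Omega\,2^{-\alpha j}
\]
for large $j$.

Given $\bn$, define $s$ by $2^{2^s+1}\le\min(\bn)<2^{2^{s+1}+1}$. Then $\log\min(\bn)$ is of order $2^s$, and
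\[
S_\bn f-f=\sum_{j>s}(S_\bn f_j-f_j).
\]
For $j>s$, let $\bp(i,s,j)$ have the $i$th coordinate $2^{s+2}$ and the other coordinates $2^{j+1}$. Put
\[
F_{s,j}=\max_iS^*_{\bp(i,s,j)}f_j .
\]
The smallest coordinate of $\bn$ is less than $2^{2^{s+2}}$, and the others may be cut down to the degree of $f_j$. Hence $|S_\bn f_j|\le F_{s,j}$. With $\kappa=\alpha-(d-1)/2>0$ we have, for large $s$,
\begin{equation}\label{blk}
P_{\mathbf 0,\bp(i,s,j)}\|f_j\|_\infty\lesssim\Omega\,2^{s(d/2-\alpha)}2^{-\kappa(j-s)}.
\end{equation}

For $s<j\le2s$, Theorem \ref{T2} applies with $p=2^{s+2}$. Together with \eqref{blk}, it shows that
\[
\sum_{s<j\le2s}F_{s,j}\lesssim\Omega\,2^{s(d/2-\alpha)}
\]
outside a set of measure $\lesssim s2^{-\gamma s}$. By the Borel--Cantelli lemma, for almost every $x$ this holds for all large $s$.

For $j>2s$, Lemma \ref{L3} and \eqref{blk} give
\[
\Big\|2^{-s(d/2-\alpha)}\sum_{j>2s}F_{s,j}\Big\|_2\lesssim\Omega\,2^{-\kappa s}.
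\]
These norms are summable in $s$, so the functions inside them tend to zero almost everywhere. Finally, $\sum_{j>s}\|f_j\|_\infty\lesssim\Omega\,2^{-\alpha s}$. Thus the left side of \eqref{rate} is $\lesssim\Omega$ almost everywhere. Letting $\Omega$ decrease along a sequence gives \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and of the last assertion of Corollary \ref{C1}]
The sufficiency of \eqref{crit} is the case $\alpha=d/2$ of \eqref{rate}.

For the examples, let $d$ be even. Let $\mathcal L\subset(1,\infty)$ be an unbounded set along which $\lambda\,\omega(1/\lambda)\to\infty$. The torus is covered by $5^d$ translates of the cube $[2/5,3/5]^d$, and we run through them periodically as $k=1,2,\dots$. For $\lambda_k\in\mathcal L$, let $h_k$ be the corresponding translate of the function $g_{\lambda_k}$ from Lemma \ref{L7}. Put
\[
\omega_k=\omega(1/\lambda_k),\qquad F_k=\sum_{l\le k}\omega_lh_l .
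\]
For a smooth $F$ we have $\|S_\bn F-F\|_\infty\le C(F)/\min(\bn)$. So we can choose inductively large $\lambda_k\in\mathcal L$ and integers $q_k\ge\lambda_k$ such that
\begin{align}
&\lambda_k\omega_k\ge2\lambda_{k-1}\omega_{k-1},\qquad\omega_k\log^dq_{k-1}\le\omega_{k-1}/2,\label{e1}\\
&\|S_\bn F_{k-1}-F_{k-1}\|_\infty\le\omega_k\quad\text{if }\min(\bn)\ge\lambda_k/3,\label{e2}\\
&\|S_{(q_k,\dots,q_k)}F_k-F_k\|_\infty\le\omega_k .\label{e3}
\end{align}
Let $f=\sum_k\omega_kh_k$. By \eqref{e1} and the subadditivity of $\omega$,
\[
\omega(f,\delta)\lesssim\sum_k\omega_k\min(1,\lambda_k\delta)\lesssim\omega(\delta),
\]
so $f\in H^\omega(\ZT^d)$.

If all $n_i\le q_k$, the norm of $S_\bn$ on $C(\ZT^d)$ is $\lesssim\log^dq_k$. Then \eqref{e1} gives
\[
\|S_\bn(f-F_k)-(f-F_k)\|_\infty\lesssim\omega_k .
\]
Combined with \eqref{e3}, this shows that $S_{(q_k,\dots,q_k)}f\to f$ uniformly. Combined with \eqref{e2} and Lemma \ref{L7}, it shows that for every $x$ there are infinitely many $k$, and vectors $\bn$ with $\lambda_k/3\le n_i\le\lambda_k$, such that
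\begin{equation}\label{low}
\omega(1/\lambda_k)\log^{d/2}\lambda_k\lesssim|S_\bn f(x)-f(x)|.
\end{equation}

If \eqref{crit} fails, choose $\mathcal L$ so that $\omega(1/\lambda)\log^{d/2}\lambda$ is bounded away from zero on it. By \eqref{low}, the Fourier series of $f$ then diverges at every point. To obtain the last assertion of Corollary \ref{C1}, take a modulus $\omega$ equal to $\log^{-\alpha}(1/\delta)$ for small $\delta$, and use \eqref{low} again.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} M. Bakhbukh and E. M. Nikishin, \emph{The convergence of the double Fourier series of continuous functions}, Siberian Math. J. 14 (1973), 832--839.

\bibitem{Bak} A. N. Bakhvalov, \emph{Divergence everywhere of the Fourier series of continuous functions of several variables}, Sb. Math. 188 (1997).

\bibitem{Car} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. 116 (1966), 135--157.

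\bibitem{Cot} M. Cotlar, \emph{A unified theory of Hilbert transforms and ergodic theorems}, Rev. Mat. Cuyana 1 (1955), 105--167.

\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, \emph{Greedy lattice animals I: upper bounds}, Ann. Appl. Probab. 3 (1993), 1151--1169.

\bibitem{Fef1} C. Fefferman, \emph{On the divergence of multiple Fourier series}, Bull. Amer. Math. Soc. 77 (1971), 191--195.

\bibitem{Fef2} C. Fefferman, \emph{Pointwise convergence of Fourier series}, Ann. of Math. 98 (1973), 551--571.

\bibitem{Gog1} U. Goginava, \emph{An Oskolkov--Zhizhiashvili criterion for rectangular Fourier sums}, arXiv:2606.12920.

\bibitem{Gog2} U. Goginava, \emph{A BMO extension of Oskolkov's criterion for rectangular trigonometric Fourier sums}, arXiv:2611.17436.

\bibitem{Hunt} R. A. Hunt, \emph{On the convergence of Fourier series}, in: Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, 235--255.

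\bibitem{Kac} S. Kaczmarz, \emph{Zur Theorie der Fourierschen Doppelreihen}, Studia Math. 2 (1930), 91--96.

\bibitem{Kar} G. A. Karagulyan, \emph{Hilbert transform and exponential integral estimates of rectangular sums of double Fourier series}, Sb. Math. 187 (1996), 365--384.

\bibitem{KM} G. A. Karagulyan and H. Mkoyan, \emph{An exponential estimate for the cubic partial sums of multiple Fourier series}, Izv. Math. 83 (2019), 273--286; arXiv:1802.00956.

\bibitem{Osk} K. I. Oskolkov, \emph{An estimate of the rate of approximation of a continuous function and its conjugate by Fourier sums on a set of total measure}, Math. USSR-Izv. 8 (1974).

\bibitem{Zyg} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge Univ. Press, 1959.

\end{thebibliography}

\end{document}
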